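# Optical weight and collective modes of field-induced spin-density waves with umklapp scattering: beyond the low-energy and quantum limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the collective response of field-induced spin-density waves (FISDW) in a half-filled quasi-one-dimensional conductor. We use the random-phase approximation, without expanding in frequency. For any number of coexisting waves, and without the quantum limit approximation, the sliding mode carries at $T=0$ the fraction $C^2/(C^2+\Lambda)$ of the optical weight. Here $-2Ce^2/h$ is the Hall conductivity of the pinned state and $\Lambda\ge0$ is a deformation inertia. At $T>0$ the uniform sliding mode acquires a thermally activated frequency in the collisionless regime, so that the Drude weight is discontinuous at $T=0$. For the two-wave model of the Ribault phase we give closed-form conditions for the existence of every undamped mode. In the parameter range proposed for the Bechgaard salts there is no sharp gapped sliding mode, and all the remaining weight lies in the quasi-particle continuum. We also find an ellipticity mode that goes soft in the sinusoidal phase, and a doublet that always lies below the gap in the helicoidal phase.

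## I. Introduction

In a clean incommensurate spin-density wave (SDW), the sliding mode takes all the optical weight along the chains [1]. Umklapp scattering relaxes the current and can move part of this weight to finite frequency. This article determines how much is moved, and where it goes, in the FISDW phases of quasi-one-dimensional conductors [2].

### A. Two density waves in the Ribault phase

At half filling, umklapp scattering couples the waves with longitudinal wave vectors $2k_F\pm NG$, where $N$ is an integer and $G$ is the magnetic wave vector [3,4]. Dupuis and Yakovenko proposed this mechanism for the negative Hall plateaus (Ribault phases) of the Bechgaard salts [4]. The two waves are either sinusoidal or helicoidal.

The same authors calculated the phase modes at $T=0$ [5]. For sinusoidal waves with gap components $\Delta$ and $\gamma\Delta$, they found two Goldstone modes and two gapped modes. The sliding Goldstone mode has the fraction

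$$W=\frac{3(1-\gamma^2)}{3+5\gamma^2}\tag{1.1}$$

of the optical weight, and the rest appears as a peak at a frequency $\omega_0$. In the helicoidal phase, $W=0$.

That calculation keeps two harmonics, uses the quantum limit approximation (QLA), omits amplitude fluctuations, and stops at order $\omega^2$. Its authors noted that $\omega_0$ usually exceeds the gap and anticipated strong damping. To our knowledge, none of these restrictions has since been lifted.

### B. Related work

We use several ideas from other problems.

The gapped phase modes are analogs of Leggett's mode, which has been studied at all frequencies in two-band superfluids [6]. FISDW phases with one wave have magneto-rotons at finite wave vector [7]. Their static and dynamic responses differ at $T>0$ [8].

The current of a sliding electron crystal is fixed by topological invariants [9,10], and its inertia determines the Drude weight [11]. The reduction of Eq. (1.1) to a ratio involving the Chern number rests on these ideas.

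A frozen quasi-particle distribution produces the normal flapping mode of $^3$He-A [12]. Goldstone modes of broken magnetic translations are known to have a non-vanishing coupling to quasi-particles [13]. The thermal gap found below has the same origin.

### C. Outline of the paper

Sections II–IV define the model and derive its Gaussian action at all frequencies. Sections V and VI contain two results that hold for any number of harmonics and without the QLA:

- At $T=0$, $W=C^2/(C^2+\Lambda)$ [Eq. (6.4)]. With umklapp scattering $W<1$, and $W=0$ if and only if the Hall conductivity vanishes. Both values of $W$ obtained in Ref. [5] are special cases.
- At low $T>0$, this weight sits at a nonzero frequency $\omega_T$ [Eqs. (5.3) and (6.8)].

For the two-wave model of Ref. [5], Secs. V B, VI D, VII and VIII give the conductivity at all frequencies and the complete list of undamped modes. We show there that the low-frequency formulas for the gapped modes of the sinusoidal phase never satisfy their own condition of validity.

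Units are such that $\hbar=k_B=1$.

## II. Model and effective Hamiltonian

We use the model of Ref. [5]. The dispersion is $v(|k_x|-k_F)+t_\perp(k_yb)$, where $b$ is the interchain distance. The field $H$ enters through $k_yb\to k_yb-Gx$, with $G=eHb$. The density of states per spin is $N(0)=1/\pi vb$, and $E_0$ is a large cutoff. In the transverse spin channel the interaction is

$$\mathcal H_{\rm int}=-\int d^2r\,\Big[g_2\sum_\sigma O_\sigma^\dagger O_\sigma+g_3(O_\uparrow O_\downarrow+{\rm h.c.})\Big],\tag{2.1}$$

where $O_\sigma=(-1)^me^{-2ik_Fx}\psi^\dagger_{-,-\sigma}\psi_{+,\sigma}$ on chain $m$. We set $r=g_3/g_2$, with $0<r<1$, and $\tilde g_2=g_2N(0)$.

We decouple Eq. (2.1) at transverse wave vector $\pi/b$ with the fields

$$d_\sigma(x)=\sum_{n\in\mathcal S}d_{\sigma n}e^{inGx}.\tag{2.2}$$

Here $\mathcal S=-\mathcal S$ is any finite set of integers. Reference [5] corresponds to $\mathcal S=\{N,-N\}$. The energy of these fields per unit area is

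$$U=\frac{g_2\sum_\sigma\overline{|d_\sigma|^2}-2g_3\,{\rm Re}\,\overline{d_\uparrow d_\downarrow}}{g_2^2-g_3^2},\tag{2.3}$$

where the bar averages over $x$.

For each $\sigma$ and $u=k_yb$, the spinor $(\psi_{+,\sigma},\psi_{-,-\sigma})$ has the Hamiltonian

$$h_\sigma(u)=-iv\tau_3\partial_x+V(u-Gx)-d_\sigma(x)\tau_+-d_\sigma^*(x)\tau_-,\tag{2.4}$$

with $V(u)=[t_\perp(u)+t_\perp(u+\pi)]/2$ and $\tau_\pm=(\tau_1\pm i\tau_2)/2$. The Zeeman energy and the odd harmonics of $t_\perp$ multiply $\tau_3$ and have been removed by a gauge transformation.

As in Ref. [5], the system is clean and the fluctuations of $d_\sigma$ are treated to Gaussian order. This is the random-phase approximation (RPA), and all our statements refer to it.

## III. Mean-field theory

### A. Symmetries

Let $d_\sigma$ be a saddle point. A fluctuation $\eta=(\delta d_\uparrow,\delta d_\downarrow)$ is regarded as a vector in a real space. The following vectors will be needed:

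$$\eta_\uparrow=(id_\uparrow,0),\qquad\eta_\downarrow=(0,id_\downarrow),$$

$$\eta_\theta=\eta_\uparrow+\eta_\downarrow,\qquad\eta_\phi=\eta_\uparrow-\eta_\downarrow,\qquad\eta_X=G^{-1}\partial_x(d_\uparrow,d_\downarrow).\tag{3.1}$$

The vector $\eta_\phi$ generates spin rotations about the field. The vector $\eta_X$ generates $d_\sigma(x)\to d_\sigma(x+X/G)$. After a change of origin, this translation acts on Eq. (2.4) as

$$h_\sigma(u)\to h_\sigma(u+X).\tag{3.2}$$

It is therefore a symmetry of the free energy. The common phase rotation $\eta_\theta$ is not a symmetry of $U$.

We make three assumptions.

1. The Fermi level lies in a gap.
2. The saddle point is a local minimum whose Hessian vanishes only along $\eta_\phi$ and $\eta_X$.
3. For the results at $T>0$ only, the subbands below the cutoff do not touch. This is automatic in the QLA.

Subbands and fluctuations are defined with the primitive period of the mean-field Hamiltonian, since only such fluctuations couple to a uniform field.

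### B. Quantum limit

When $vG$ is much larger than the gap, Eq. (2.4) reduces to [5]

$$h_\sigma=\epsilon\tau_3-\Delta_\sigma(u)\tau_+-\Delta^*_\sigma(u)\tau_-,\qquad\Delta_\sigma(u)=\sum_nI_nd_{\sigma n}e^{inu}.\tag{3.3}$$

Here $\epsilon$ is the kinetic energy along the chains. The $I_n$ are the real nesting coefficients, which obey $\sum_nI_n^2=1$. We denote the average over $u$ by $\langle\cdots\rangle$.

In the two-wave model, $\Delta_\sigma=a_\sigma e^{iNu}+a'_\sigma e^{-iNu}$. The ground-state energy per unit area, divided by $N(0)$, is

$$\frac12\sum_\sigma\Big[A|a_\sigma|^2+B|a'_\sigma|^2-\Big\langle|\Delta_\sigma|^2\Big(\frac12+\ln\frac{2E_0}{|\Delta_\sigma|}\Big)\Big\rangle\Big]-\lambda\,{\rm Re}(a_\uparrow a'_\downarrow+a_\downarrow a'_\uparrow),\tag{3.4}$$

$$AI_N^2=BI_{-N}^2=\frac{2}{\tilde g_2(1-r^2)},\qquad\lambda=\frac{2r}{\tilde g_2(1-r^2)|I_NI_{-N}|}.\tag{3.5}$$

The sign of $I_NI_{-N}$ has been absorbed in $a'_\sigma$. The label $N$ refers to the better nested wave, so that $B\ge A$.

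The sinusoidal phase has $a_\sigma=\Delta$ and $a'_\sigma=\gamma\Delta$, with $0<\gamma<1$. Our $\gamma$ is the $|\tilde\gamma|$ of Ref. [5]. Put

$$\xi=2Nu,\qquad\rho=|1+\gamma e^{i\xi}|,\qquad L=\ln(2E_0/\Delta).$$

Using $\langle\ln\rho\rangle=0$ and $\langle\cos\xi\,\ln\rho\rangle=\gamma/2$, the gap equations become

$$A-L+\frac{\gamma^2}{2}=\lambda\gamma,\qquad B-L+\frac12=\frac\lambda\gamma.\tag{3.6}$$

Their difference is $B-A=(1-\gamma^2)(\lambda/\gamma-1/2)$, which implies

$$\lambda\ge\gamma/2.\tag{3.7}$$

## IV. Effective action at arbitrary frequency

### A. General form

Let $E_n$ be the Bloch energies of Eq. (2.4), $f_n$ their Fermi factors, and $E_{mn}=E_m-E_n$. Let $\eta_{mn}$ be the matrix elements of the change in $h_\sigma$ produced by $\eta$. We write $\sum'$ for the sum over $\sigma$, $u$, the Bloch momentum $k$, and the band indices, divided by $N(0)L_xL_y$. Pairs of bands are counted with $E_{mn}>0$.

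The bare response of an operator $Y$ to a perturbation $-Z$ is $N(0)\chi_{YZ}$, where

$$\chi_{YZ}(\omega)={\sum}'(f_n-f_m)\Big[\frac{Y_{nm}Z_{mn}}{E_{mn}-\omega}+\frac{Y_{mn}Z_{nm}}{E_{mn}+\omega}\Big].\tag{4.1}$$

Complex conjugation followed by $\tau_1$ leaves Eq. (2.4) invariant for every $d_\sigma$, and it reverses $k$. The imaginary part of $\eta_{nm}\eta'_{mn}$ thus cancels in the sum, and $\chi_{\eta\eta'}$ is even in $\omega$.

In units of $N(0)$, the kernel of the Gaussian action is $\mathcal K=U/N(0)-\chi/2$. Subtracting its value at $\omega\to0$ gives

$$\mathcal K(s)=K-sM(s),\qquad s=\omega^2/4,\tag{4.2}$$

$$M(s)[\eta,\eta']=4{\sum}'\frac{(f_n-f_m)\,\eta_{nm}\eta'_{mn}}{E_{mn}(E_{mn}^2-\omega^2)}.\tag{4.3}$$

We call $K$ the stiffness and $M$ the inertia, and write $M_0=M(0)$.

Equation (4.1) has no intraband term, whereas the second-order variation $K_{\rm th}$ of the thermodynamic potential does. With $f'$ the derivative of the Fermi function,

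$$K[\eta,\eta]=K_{\rm th}[\eta,\eta]+\frac12{\sum}'(-f'_n)\,\eta_{nn}^2.\tag{4.4}$$

Appendix A shows that $M_0$ is positive definite and satisfies

$$M_0[\eta_\sigma,\eta_\sigma]=\frac{1-\nu_\sigma}{2},\qquad M_0[\eta_\sigma,\eta_X]\Big|_{T=0}=\frac{C_\sigma}{2}.\tag{4.5}$$

The normal fraction $\nu_\sigma$ vanishes exponentially as $T\to0$. The $C_\sigma$ are integers, and the Hall conductivity of the pinned state is

$$\sigma_{xy}=-2C\,\frac{e^2}{h},\qquad C=\frac{C_\uparrow+C_\downarrow}{2}.\tag{4.6}$$

At $T=0$ and below the continuum, $sM(s)$ is a strictly increasing matrix function. Each eigenvalue of $\mathcal K(s)$ therefore decreases from a non-negative value and crosses zero at most once. This gives a counting rule: *the number of modes below the continuum, Goldstone modes included, equals the number of negative eigenvalues of $\mathcal K$ just below threshold.*

### B. Quantum limit at $T=0$

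Write $\delta\Delta_\sigma/\Delta_\sigma=\ell_\sigma+i\varphi_\sigma$ and $y=\epsilon/(\epsilon^2+|\Delta_\sigma|^2)^{1/2}$. The squared interband matrix element is $|\Delta_\sigma|^2(\varphi_\sigma^2+y^2\ell_\sigma^2)$, and Eq. (4.3) becomes

$$M(s)[\eta,\eta]=\frac12\sum_\sigma\Big\langle\int_0^1dy\,\frac{\varphi_\sigma^2+y^2\ell_\sigma^2}{1-z^2(1-y^2)}\Big\rangle,\qquad z=\frac{\omega}{2|\Delta_\sigma|}.\tag{4.7}$$

The two integrals are $F$ and $[1-(1-z^2)F]/z^2$, where

$$F(z)=\frac{\arcsin z}{z\sqrt{1-z^2}}$$

is the function familiar from Ref. [1]. Adding the second variation of the ground-state energy, we obtain

$$\mathcal K[\eta,\eta]=\frac{U[\eta]}{N(0)}+\frac12\sum_\sigma\Big\langle-|\delta\Delta_\sigma|^2\ln\frac{2E_0}{|\Delta_\sigma|}+F\,\frac{({\rm Re}\,\Delta_\sigma^*\delta\Delta_\sigma)^2-s|\delta\Delta_\sigma|^2}{|\Delta_\sigma|^2}\Big\rangle.\tag{4.8}$$

In the sinusoidal phase this form is invariant under $\uparrow\leftrightarrow\downarrow$ and under complex conjugation of $a_\sigma,a'_\sigma$. The eight real fluctuations therefore split into four blocks, of the form $(\delta a_\sigma,\delta a'_\sigma)=\zeta_\sigma\Delta\,(p,q)$ with $p,q$ real:

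| Block | $(\zeta_\uparrow,\zeta_\downarrow)$ | $\mu=\zeta_\uparrow\zeta_\downarrow$ |
|---|---|---|
| sliding | $(i,i)$ | $-1$ |
| spin wave | $(i,-i)$ | $+1$ |
| amplitude | $(1,1)$ | $+1$ |
| ellipticity | $(1,-1)$ | $-1$ |

In the two-wave model we measure $s$ and $\mathcal K$ in units of $\Delta^2$. By Eq. (3.6), the terms of Eq. (4.8) that do not contain $F$ add up to $(\lambda/\gamma)(\gamma p-\mu q)^2-(q-\gamma p)^2/2$. For the other terms we use ${\rm Im}[(1+\gamma e^{i\xi})(p+qe^{-i\xi})]=(\gamma p-q)\sin\xi$.

Define $S=\langle F\sin^2\xi/\rho^2\rangle$. The first two blocks are then

$$\mathcal K=\frac\lambda\gamma(\gamma p-\mu q)^2+\Big(S-\frac12\Big)(q-\gamma p)^2-s\Big\langle\frac{F}{\rho^2}|p+qe^{i\xi}|^2\Big\rangle,\tag{4.9}$$

and the last two are

$$\mathcal K=\frac\lambda\gamma(\gamma p-\mu q)^2-\Big(S+\frac12\Big)(q-\gamma p)^2+\big\langle(1-z^2)F\,|p+qe^{i\xi}|^2\big\rangle.\tag{4.10}$$

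At $s=0$ one has $F=1$ and $S=1/2$. The continuum starts at $\omega=2(1-\gamma)\Delta$.

## V. Sliding modes

### A. Goldstone mode

In this subsection the field and the set $\mathcal S$ are arbitrary. The vectors $\eta_\uparrow$ and $\eta_\downarrow$ are orthogonal with respect to $M_0$. At $T=0$, Eq. (4.5) therefore gives the orthogonal decomposition

$$\eta_X=C_\uparrow\eta_\uparrow+C_\downarrow\eta_\downarrow+\eta_\perp=C\eta_\theta+\frac{C_\uparrow-C_\downarrow}{2}\,\eta_\phi+\eta_\perp,\tag{5.1}$$

in which $\eta_\theta$ and $\eta_\phi$ have unit norm. The remainder $\eta_\perp$ is the part of a translation that no uniform phase rotation can reproduce. We define the deformation inertia

$$\Lambda=M_0[\eta_\perp,\eta_\perp].\tag{5.2}$$

The sliding mode orthogonal to the spin rotation is $C\eta_\theta+\eta_\perp$, and its inertia is $C^2+\Lambda$.

Now let $T>0$. A spin rotation leaves every $E_n$ unchanged. A translation does not: Eq. (3.2) gives $(\eta_X)_{nn}=\partial_uE_n$. Since $K_{\rm th}\eta_X=0$, Eq. (4.4) yields

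$$K[\eta_X,\eta_X]=\frac12{\sum}'(-f_n')(\partial_uE_n)^2=\frac{D_y}{2N(0)e^2b^2}.$$

Here $D_y$ is the transverse Drude coefficient of the thermal quasi-particles, which contribute $iD_y/\omega$ to $\sigma_{yy}$ in the pinned state. If the subbands disperse with $k_y$, then $D_y>0$ and only $\eta_\phi$ remains in the null space of $K$.

At low $T$, the matrix $\delta K=K-K_{\rm th}$ is non-negative and exponentially small. The Cauchy–Schwarz inequality gives $\delta K[\eta_X,\eta]^2\le\delta K[\eta_X,\eta_X]\,\delta K[\eta,\eta]$. Mixing with the gapped directions thus changes the sliding stiffness only by an exponentially small fraction.

To leading order the mode is therefore at $s=K[\eta_X,\eta_X]/(C^2+\Lambda)$. Let $D_0=2e^2v/\pi b$ be the Drude coefficient of the free chains, and put $W=C^2/(C^2+\Lambda)$. For $C\ne0$ the result is

$$\boxed{\;\omega_T^2=\frac{WD_0\,D_y(T)}{\sigma_{xy}^2}\;}\tag{5.3}$$

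with $W$ and $\sigma_{xy}$ taken at $T=0$.

Goldstone's theorem is respected, because $K_{\rm th}$ keeps its zero mode. A moving condensate shifts the subbands along $k_y$, and without collisions the thermal occupations cannot follow. This supplies the restoring force.

In the two-wave model the lowest quasi-particle states lie near $\xi=\pi$, where

$$E\simeq\Delta_m+\frac{\epsilon^2+\gamma\Delta^2(\xi-\pi)^2}{2\Delta_m},\qquad\Delta_m=(1-\gamma)\Delta.$$

A Gaussian integration gives

$$K[\eta_X,\eta_X]=\int d\epsilon\,\langle(-f')(\partial_uE)^2\rangle\simeq4N^2T\Delta\sqrt\gamma\;e^{-\Delta_m/T}.$$

Since $C=N$, we obtain

$$\omega_T\simeq4\big(WT\Delta\sqrt\gamma\,\big)^{1/2}e^{-\Delta_m/2T},\qquad T\ll\Delta_m,\ \gamma\Delta.\tag{5.4}$$

### B. Gapped mode

We return to $T=0$ and to Eq. (4.9). Its expansion to first order in $s$ gives

$$M_0=p^2+\frac{2(q-\gamma p)^2}{3(1-\gamma^2)}.$$

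Replacing $M(s)$ by $M_0$ reproduces the gapped sliding and spin-wave frequencies of Ref. [5]:

$$\omega_0^2=\frac{2\lambda}{\gamma}(3+5\gamma^2)\Delta^2,\qquad\omega_1^2=\frac{6\lambda}{\gamma}(1-\gamma^2)\Delta^2.\tag{5.5}$$

This replacement requires $\omega^2\ll(1-\gamma^2)\Delta^2$. By Eq. (3.7), however, $\omega_0^2>3\Delta^2$ and $\omega_1^2\ge3(1-\gamma^2)\Delta^2$. The full frequency dependence is thus needed however weak the umklapp scattering is.

We apply the counting rule. Write $|p+qe^{i\xi}|^2=(p-q)^2+4pq\cos^2(\xi/2)$. At threshold, $\langle F/\rho^2\rangle$ diverges logarithmically, while the other averages stay finite (Appendix B). One eigenvalue of $\mathcal K$ therefore tends to $-\infty$. It accounts for the Goldstone mode.

The sign of the second eigenvalue is the sign of $\mathcal K$ on the line $p=q$. With $w=\sqrt\gamma$, Appendix B gives at threshold

$$\mathcal K(1,1)=\frac\lambda\gamma(1-\mu\gamma)^2-(1-\gamma)^2\,\frac{4+w+w^2}{3w(1+w)}.\tag{5.6}$$

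Set $\mu=-1$. There is exactly one undamped gapped sliding mode if

$$\lambda<\lambda_{\rm sl}=\frac{w(4+w+w^2)}{3(1+w)}\Big(\frac{1-\gamma}{1+\gamma}\Big)^2,\tag{5.7}$$

and there is none below the continuum otherwise.

The threshold is small. Maximizing each factor separately,

$$\lambda_{\rm sl}=\frac{w(1-w)^2}{3}\cdot\frac{1+w}{1+w^2}\cdot\frac{4+w+w^2}{1+w^2}\le\frac4{81}\cdot\frac{1+\sqrt2}{2}\cdot\frac{5+\sqrt{10}}{2}<\frac14.$$

On the other hand, $|I_NI_{-N}|\le1/2$ implies $\lambda\ge4r/\tilde g_2$. The Ribault phases of Ref. [4] were obtained with $r\ge0.03$ and $\tilde g_2\lesssim0.37$, so that $\lambda>0.3$. They have no undamped gapped sliding mode.

## VI. Optical conductivity

### A. Current response

A uniform vector potential adds $-evA_x\tau_3$ to Eq. (2.4). The current density is $ev$ times the density of $\tau_3$, minus the diamagnetic term $D_0A_x$.

The change in $h_\sigma$ generated by $\eta_\theta$ is $\frac i2[\tau_3,h_\sigma]$. Hence $(\tau_3)_{mn}=2i(\eta_\theta)_{mn}/E_{mn}$, and Eq. (4.1) gives

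$$\chi_{\tau_3\tau_3}=2M[\eta_\theta,\eta_\theta],\qquad\chi_{\eta\tau_3}=-\chi_{\tau_3\eta}=i\omega M[\eta,\eta_\theta].\tag{6.1}$$

Stationarity of the action gives the induced fluctuation $\eta=-\frac i2\omega evA_x\,\mathcal K^{-1}M\eta_\theta$. We insert it in the current and use $D_0=2e^2v^2N(0)$. The result is $\sigma_{xx}(\omega)=iD_0R/(\omega+i0^+)$, with

$$\begin{aligned}R(s)&=1-\eta_\theta\cdot M\eta_\theta-s\,\eta_\theta\cdot M\mathcal K^{-1}M\eta_\theta\\&=1+\frac1s\,\eta_\theta\cdot\big(K-K\mathcal K^{-1}K\big)\eta_\theta.\end{aligned}\tag{6.2}$$

The second line follows from $sM=K-\mathcal K$. Without umklapp scattering one would have $K\eta_\theta=0$ and $R=1$ at every frequency and temperature.

For $s<0$ we have $\mathcal K\ge K\ge0$, so that $|R-1|\le K[\eta_\theta,\eta_\theta]/|s|$. Thus $R\to1$ at large imaginary frequency, and the Kramers–Kronig relation gives $\int_{-\infty}^\infty{\rm Re}\,\sigma_{xx}\,d\omega=\pi D_0$. The fraction of this weight located at $\omega=0$ is $R(0)$.

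Block inversion shows that, as $s\to0$, $-s\mathcal K^{-1}$ tends to the inverse of $M_0$ restricted to the null space of $K$. Let $P$ be the $M_0$-orthogonal projector on that space. Then

$$R(0)=1-M_0[\eta_\theta,\eta_\theta]+M_0[P\eta_\theta,P\eta_\theta].\tag{6.3}$$

### B. Weight of the sliding mode at $T=0$

The null space is spanned by the orthogonal vectors $\eta_\phi$ and $C\eta_\theta+\eta_\perp$. Only the second overlaps with $\eta_\theta$. Equation (6.3) gives

$$\boxed{\;R(0)=W=\frac{C^2}{C^2+\Lambda}\;}\tag{6.4}$$

with $W=0$ if $C=\Lambda=0$. The sliding mode is therefore optically active if and only if $\sigma_{xy}\ne0$.

The value $W=1$ cannot occur. Since $M_0$ is positive definite, $\Lambda=0$ forces $\eta_\perp=0$, that is, $d_\sigma\propto e^{iC_\sigma Gx}$. A translation can then be undone by a phase rotation in each $h_\sigma$, so the mean value of $O_\sigma$ contains this harmonic alone. The gap equation equates that mean value to $(g_2d_\sigma-g_3d^*_{-\sigma})/(g_2^2-g_3^2)$. For $g_3\ne0$ this requires $C_\downarrow=-C_\uparrow$, and then $W=0$.

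In the QLA the result is explicit for any gap functions. The vector $\eta_X$ corresponds to $\ell_\sigma+i\varphi_\sigma=\partial_u\ln\Delta_\sigma$. By Eq. (4.7), $C_\sigma$ is the winding number of $\Delta_\sigma(u)$, and

$$\Lambda=\frac12\sum_\sigma\Big\langle(\partial_u\arg\Delta_\sigma-C_\sigma)^2+\frac13(\partial_u\ln|\Delta_\sigma|)^2\Big\rangle.\tag{6.5}$$

For two sinusoidal waves, $\partial_u\ln\Delta_\sigma=iN[1+2\sum_{j\ge1}(-\gamma e^{-i\xi})^j]$. Hence $C=N$ and $\Lambda=8N^2\gamma^2/[3(1-\gamma^2)]$, which reproduces Eq. (1.1). For two helicoidal waves, $C_\uparrow=-C_\downarrow$ and $W=0$.

Further harmonics are in general present. The gap equation for the harmonic $3N$ contains the source

$$\langle e^{-3iNu}\Delta_\sigma\ln|\Delta_\sigma|\rangle=\Delta\Big(\frac\gamma2-\frac{\gamma^3}{4}\Big).$$

If $I_{3N}\neq0$, a component $\gamma'\Delta e^{3iNu}$ thus appears at first order in $\gamma$. To second order, Eq. (6.5) gives

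$$1-W\simeq\frac83\,(\gamma^2-\gamma\gamma'+\gamma'^2).\tag{6.6}$$

The optical weight measures the ratio of the two main waves only when $|\gamma'|\ll\gamma$.

### C. Finite temperature

If the subbands disperse with $k_y$, the null space of $K$ at $T>0$ is spanned by $\eta_\phi$ alone. With $\nu=(\nu_\uparrow+\nu_\downarrow)/2$, Eqs. (4.5) and (6.3) give

$$R(0)=\nu+\frac{(\nu_\uparrow-\nu_\downarrow)^2}{4(1-\nu)}.\tag{6.7}$$

This tends to zero as $T\to0^+$, whereas $R(0)=W$ at $T=0$.

The missing weight is at the frequency $\omega_T$. Keeping the sliding direction in the first line of Eq. (6.2) gives $R\simeq W\omega^2/(\omega^2-\omega_T^2)$. To leading order at low temperature and frequency,

$${\rm Re}\,\sigma_{xx}(\omega)\simeq\pi D_0\Big[R(0)\,\delta(\omega)+\frac W2\sum_\pm\delta(\omega\pm\omega_T)\Big].\tag{6.8}$$

In the two-wave model, the Gaussian integration of Sec. V A gives $\nu\simeq Te^{-\Delta_m/T}/(\Delta\sqrt\gamma)$. As an example, take $\gamma=1/3$ and $T=\Delta/10$. The leading-order formulas then place three quarters of the weight at $\omega_T\approx0.03\Delta$ and leave about $2\times10^{-4}$ at zero frequency.

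### D. The remaining weight

Consider the sinusoidal two-wave phase at $T=0$. In the sliding block, $\eta_\theta=(1,\gamma)$ and $K=(\lambda/\gamma)(\gamma p+q)^2$. Since $K$ has rank one, Eq. (6.2) reduces to

$$R(s)=1+\frac{4\lambda\gamma}{s-\Gamma(s)},\qquad\Gamma(s)=\frac\lambda\gamma\,(\gamma,1)\,M(s)^{-1}\binom{\gamma}{1},\tag{6.9}$$

where $M(s)$ is read from Eq. (4.9). Replacing $\Gamma(s)$ by $\Gamma(0)$ gives the two peaks of Ref. [5].

Above threshold, ${\rm Im}\,M$ is positive definite. Indeed, Eq. (4.7) then receives an imaginary part from an interval of $u$, and a nonzero $\delta\Delta_\sigma$ cannot vanish on an interval. So $\mathcal K$ is invertible there, and

$${\rm Re}\,\sigma_{xx}=\frac{D_0}{\omega}\,Y^\dagger({\rm Im}\,M)\,Y>0,\qquad Y=\mathcal K^{-1}K\eta_\theta.\tag{6.10}$$

Quasi-particle absorption is therefore always present, and it starts at $2(1-\gamma)\Delta$. There are two regimes.

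- For $\lambda<\lambda_{\rm sl}$, the equation $s=\Gamma(s)$ has one root $s_0$ below threshold. Its share of the weight is $Z=4\lambda\gamma/\{s_0[1-\Gamma'(s_0)]\}$, with $0<Z<1-W$.
- For $\lambda>\lambda_{\rm sl}$, the continuum carries the whole fraction $1-W=8\gamma^2/(3+5\gamma^2)$.

## VII. Spin-wave and amplitude modes

### A. Spin-wave modes

The spin rotation stays gapless at all temperatures. At $T=0$, Eq. (5.6) with $\mu=+1$ shows that a second spin wave lies below the continuum if and only if

$$\lambda<\lambda_{\rm sp}=\frac{w(4+w+w^2)}{3(1+w)}.\tag{7.1}$$

Since $\lambda_{\rm sp}>\lambda_{\rm sl}$, it survives in a wider range than the gapped sliding mode.

### B. Amplitude and ellipticity modes

At $s=0$, the determinant of Eq. (4.10) is $(\lambda/\gamma)[1+(2\mu-1)\gamma^2]-\gamma^2$. For the amplitude block it is positive by Eq. (3.7). For the ellipticity block it is positive if and only if

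$$\lambda(1-3\gamma^2)>\gamma^3.\tag{7.2}$$

This is the limit of local stability of the sinusoidal phase at $T=0$. There the ellipticity mode, which unbalances the two circular components of each wave, goes soft. The phase cannot be even metastable for $\gamma\ge1/\sqrt3$.

At threshold, write Eq. (4.10) as $(\lambda/\gamma)(\gamma p-\mu q)^2+Q(p,q)$. Appendix B gives

$$\det Q=-\frac{\Pi(w)}{3(1+w)},\qquad\Pi(w)=4-4w^2+4w^3-w^4+3w^5>0,$$

$$Q(1,\gamma)=\frac{2w(3+2w^2-w^3+2w^4)}{3(1+w)},\qquad Q(1,-\gamma)=2w(1-w-w^2).\tag{7.3}$$

The form $Q$ has one negative eigenvalue, and the added term is non-negative. Each block thus has at most one undamped mode. This mode exists precisely when the determinant $\det Q+(\lambda/\gamma)Q(1,\mu\gamma)$ is negative. The two conditions are

$$\text{amplitude:}\qquad2\lambda\,(3+2w^2-w^3+2w^4)<w\,\Pi(w),\tag{7.4}$$

$$\text{ellipticity:}\qquad6\lambda\,(1+w)(1-w-w^2)<w\,\Pi(w).\tag{7.5}$$

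For $\gamma\ge(3-\sqrt5)/2\approx0.38$, condition (7.5) holds for every $\lambda$. Reference [5] estimates that the first-order transition to the helicoidal phase occurs at $\gamma\sim0.4$. A sharp ellipticity mode should therefore precede that transition.

As a check, let $\lambda\to0$ at fixed $B-A$. Then $\gamma\propto\lambda$, while all four thresholds scale as $\sqrt\gamma$, so all four gapped modes exist. By Eqs. (4.9) and (4.10), their frequencies tend to the common root of

$$B-A+\Phi(\omega/2\Delta)=0,\qquad\Phi(z)=\Big(\frac12-z^2\Big)F(z).\tag{7.6}$$

This is the magneto-roton equation of Ref. [7] at wave vector $2NG$, with the harmonic $3N$ omitted. For weak umklapp scattering, the gapped modes are thus magneto-rotons folded to zero wave vector by the second wave.

## VIII. Helicoidal phase

### A. Mean-field theory

We take $T=0$, $a_\uparrow=\Delta$, $a'_\downarrow=\gamma\Delta$, and $a_\downarrow=a'_\uparrow=0$. Equation (3.4) gives

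$$A-L=\lambda\gamma,\qquad B-L+\ln\gamma=\lambda/\gamma.\tag{8.1}$$

For $B>A$ one has $\gamma<1$, and the continuum starts at $2\gamma\Delta$. In this section $z=\omega/2\Delta$, $F_1=F(z)$ and $F_2=F(z/\gamma)$.

### B. Collective modes and conductivity

For the phases of the two condensed components, Eq. (4.8) gives

$$2\mathcal K=\lambda\gamma(\varphi_\uparrow+\varphi_\downarrow)^2-s\,(F_1\varphi_\uparrow^2+F_2\varphi_\downarrow^2).$$

This is the kernel of a two-band superfluid [6]. Equation (6.2) becomes

$$R(s)=1+\frac{2\lambda\gamma}{s-\lambda\gamma(F_1^{-1}+F_2^{-1})}.\tag{8.2}$$

Since $F_2$ diverges at threshold, a sharp absorption line lies below the continuum if and only if

$$\lambda<\frac{\arcsin\gamma}{\sqrt{1-\gamma^2}}.\tag{8.3}$$

For real fluctuations $\delta a_\uparrow=p\Delta$ and $\delta a'_\downarrow=q\Delta$,

$$2\mathcal K=\frac\lambda\gamma(\gamma p-q)^2+(1-z^2)F_1\,p^2+\Big(1-\frac{z^2}{\gamma^2}\Big)F_2\,q^2.$$

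This is positive below threshold, so there is no amplitude mode in the gap.

The two components that vanish in equilibrium also fluctuate. For complex $\delta a_\downarrow=p\Delta$ and $\delta a'_\uparrow=q\Delta$, Eqs. (4.8) and (8.1) give

$$2\mathcal K=[\lambda\gamma+\ln\gamma+\Phi(z/\gamma)]\,|p|^2+[\lambda/\gamma-\ln\gamma+\Phi(z)]\,|q|^2-2\lambda\,{\rm Re}(pq).\tag{8.4}$$

The real and imaginary parts of $(p,q^*)$ form two identical blocks. At threshold, $\Phi(z/\gamma)\to-\infty$. By the counting rule, *every locally stable helicoidal state has an undamped doublet below the continuum.* A second doublet exists if and only if $\lambda/\gamma-\ln\gamma+\Phi(\gamma)<0$. These doublets are analogs of the clapping modes of chiral superfluids [12,14].

## IX. Conclusion

The optical weight of a FISDW with umklapp scattering is governed by the overlap between a translation and a uniform phase rotation, measured with the inertia $M_0$. This overlap is quantized. It gives $W=C^2/(C^2+\Lambda)$ for any number of waves and outside the quantum limit. The vanishing of the Hall effect and of the Fröhlich conductivity in the helicoidal phase are thus the same property.

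A translation also shifts the quasi-particle subbands along $k_y$. The sliding peak therefore moves to a frequency $\omega_T$ whose activation energy is half that of the carrier density. The effect is absent without umklapp scattering, so it can help to distinguish the umklapp explanation of the Ribault phases from the one based on the band structure alone [15].

For the two-wave model at $T=0$, Eqs. (5.7), (7.1), (7.4), (7.5), (8.3) and (8.4) determine all gapped modes below the continuum at zero wave vector.

We have not included impurities, long-range Coulomb forces, or quasi-particle collisions. Observing $\omega_T$ as a resonance requires it to exceed both the pinning frequency and the collision rate.

## Appendix A: Properties of the inertia

*Positivity.* Equation (4.3) shows that $M_0\ge0$. For large positive $k$, outside narrow resonant intervals, the empty and filled states approach right and left movers with amplitudes $\exp[i(k+nG)x\mp i\int^xV/v]$. The matrix elements of $\eta$ between them tend to the Fourier coefficients of $-\delta d_\sigma\exp(2i\int^xV/v)$. These all vanish only if $\delta d_\sigma=0$. Hence $M_0$ is positive definite.

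*Sum rule.* A static $A_x$ merely shifts $k$. The resulting change in the thermodynamic potential comes from the cutoff region, where $E=-v|k|$. It equals $-N(0)(evA_x)^2/2$ per unit area for each $\sigma$, and is canceled by the diamagnetic term. Comparison with second-order perturbation theory gives, at fixed $\sigma$,

$$2{\sum}'\frac{(f_n-f_m)|(\tau_3)_{mn}|^2}{E_{mn}}+\nu_\sigma=1,\qquad\nu_\sigma={\sum}'(-f'_n)(\tau_3)_{nn}^2.$$

Since $|(\eta_\sigma)_{mn}|=E_{mn}|(\tau_3)_{mn}|/2$, the first term is $2M_0[\eta_\sigma,\eta_\sigma]$. This proves the first identity in Eq. (4.5).

*Quantization.* At $T=0$, let $X$ increase slowly. By Eq. (6.1), which holds separately for each $\sigma$, the particle current per chain is

$$-vbN(0)\,M_0[\eta_\sigma,\eta_X]\,\dot X=-\frac1\pi M_0[\eta_\sigma,\eta_X]\,\dot X.$$

The coefficient is independent of $X$ by Eq. (3.2). When $X$ increases by $2\pi$, each $h_\sigma(u)$ completes a cycle without closing its gap.

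Thouless's theorem [9] states that such an adiabatic cycle of a one-dimensional band insulator transports an integer number of particles. By continuity, this integer does not depend on $u$. Calling it $-C_\sigma$ proves the second identity in Eq. (4.5).

By Eq. (3.2), the cycle combines a rigid displacement of all the potentials in Eq. (2.4) with the shift $u\to u+2\pi$. The displacement carries the density measured from half filling, because the factors $e^{\pm ik_Fx}$ are held fixed. This contribution vanishes when summed over $\sigma$. The shift of $u$ is the cycle driven by a transverse electric field, and it carries $|\sigma_{xy}|h/e^2$ particles per chain. This is the decomposition used in Ref. [10]. It gives Eq. (4.6), with the usual sign convention in which a single wave has $\sigma_{xy}=-2Ne^2/h$.

## Appendix B: Averages at the threshold

Put $c=|\cos(\xi/2)|$ and $\kappa=2w/(1-\gamma)$. Then $\rho^2=(1-\gamma)^2(1+\kappa^2c^2)$. At $s=(1-\gamma)^2$,

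$$\frac F{\rho^2}=\frac{{\rm arccot}(\kappa c)}{2w(1-\gamma)\,c},\qquad(1-z^2)F=\kappa c\,{\rm arccot}(\kappa c).\tag{B1}$$

The average of the first expression diverges logarithmically at $c=0$. The other averages that we need involve $J_n=\langle c^n{\rm arccot}(\kappa c)\rangle$ with $n=1,3$.

These satisfy $dJ_n/d\kappa=-\langle c^{n+1}/(1+\kappa^2c^2)\rangle$ and vanish as $\kappa\to\infty$. We integrate using $\langle(1+\kappa^2c^2)^{-1}\rangle=(1+\kappa^2)^{-1/2}$, and then substitute $\sqrt{1+\kappa^2}=(1+\gamma)/(1-\gamma)$:

$$J_1=1+\frac{1-\sqrt{1+\kappa^2}}{\kappa}=1-w,$$

$$J_3=\frac23+\frac1{2\kappa}-\frac{1+(2\kappa^2-1)\sqrt{1+\kappa^2}}{3\kappa^3}=\frac{(1-w)(8-w-w^2)}{12}.\tag{B2}$$

With $\sin^2\xi=4c^2(1-c^2)$ and $\cos\xi=2c^2-1$, it follows that

$$S=\frac{4+w+w^2}{6w(1+w)},\qquad\Big\langle\frac{4c^2F}{\rho^2}\Big\rangle=\frac{2}{w(1+w)},\tag{B3}$$

$$h_0\equiv\langle(1-z^2)F\rangle=\frac{2w}{1+w},\qquad h_1\equiv\langle(1-z^2)F\cos\xi\rangle=\frac{w(2-w-w^2)}{3(1+w)}.\tag{B4}$$

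Inserting Eq. (B3) in Eq. (4.9) with $p=q=1$ gives Eq. (5.6).

For Eq. (4.10),

$$Q=h_0(p^2+q^2)+2h_1pq-\Big(S+\frac12\Big)(q-\gamma p)^2,$$

$$\det Q=h_0^2-h_1^2-\Big(S+\frac12\Big)Q(1,\gamma).$$

Substitution of Eqs. (B3) and (B4) gives Eq. (7.3).

## References

[1] P. A. Lee, T. M. Rice, and P. W. Anderson, Solid State Commun. **14**, 703 (1974); G. Grüner, *Density Waves in Solids* (Addison-Wesley, 1994).

[2] L. P. Gor'kov and A. G. Lebed, J. Phys. Lett. **45**, L433 (1984); M. Héritier, G. Montambaux, and P. Lederer, *ibid.* **45**, L943 (1984); D. Poilblanc *et al.*, Phys. Rev. Lett. **58**, 270 (1987); V. M. Yakovenko, Phys. Rev. B **43**, 11353 (1991).

[3] A. G. Lebed, JETP Lett. **51**, 663 (1990).

[4] N. Dupuis and V. M. Yakovenko, Phys. Rev. Lett. **80**, 3618 (1998), cond-mat/9712216; Phys. Rev. B **58**, 8773 (1998), cond-mat/9803080.

[5] N. Dupuis and V. M. Yakovenko, Phys. Rev. B **61**, 12888 (2000), cond-mat/9910052; Europhys. Lett. **45**, 361 (1999).

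[6] A. J. Leggett, Prog. Theor. Phys. **36**, 901 (1966); G. Blumberg *et al.*, arXiv:0710.2803; S. N. Klimin, H. Kurkjian, and J. Tempere, arXiv:1908.11795.

[7] D. Poilblanc and P. Lederer, Phys. Rev. B **37**, 9650 and 9672 (1988); P. Lederer, Europhys. Lett. **42**, 679 (1998), cond-mat/9707338.

[8] V. M. Yakovenko and H.-S. Goan, Phys. Rev. B **58**, 10648 (1998), cond-mat/9804128.

[9] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[10] H. Kunz, Phys. Rev. Lett. **57**, 1095 (1986); Z. Tešanović, F. Axel, and B. I. Halperin, Phys. Rev. B **39**, 8525 (1989); T. Soejima, J. Dong, O. E. Sommer, D. E. Parker, and A. Vishwanath, arXiv:2507.18611.

[11] Y. Zeng and A. J. Millis, arXiv:2412.03399; J. Dong, O. E. Sommer, T. Soejima, D. E. Parker, and A. Vishwanath, arXiv:2503.16390.

[12] P. Wölfle, Phys. Rev. Lett. **37**, 1279 (1976); A. J. Leggett and S. Takagi, Ann. Phys. (N.Y.) **110**, 353 (1978).

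[13] H. Watanabe and A. Vishwanath, Proc. Natl. Acad. Sci. USA **111**, 16314 (2014), arXiv:1404.3728.

[14] A. V. Balatsky, P. Kumar, and J. R. Schrieffer, Phys. Rev. Lett. **84**, 4445 (2000).

[15] D. Zanchi and G. Montambaux, Phys. Rev. Lett. **77**, 366 (1996).
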